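\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\BS}{\textup{BS}}
\newcommand{\FL}{\textup{FL}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}

\begin{document}

\title[Transplanting a logarithmic derivative]{Maximizing the second Robin eigenvalue by transplanting a logarithmic derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Robin Laplacian, curvature bound, conformal mapping, Riccati equation}
\subjclass[2020]{Primary 35P15. Secondary 58J50}

\begin{abstract}
A short proof is given of Langford and Laugesen's theorem that a constant curvature disk maximizes the second Robin eigenvalue among simply connected surfaces with given area and curvature bounded above. An explicit trial function is built by transplanting the logarithmic derivative of the disk's eigenfunction. One integration by parts then yields both the inequality and its equality case.

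The argument is the same for every curvature and for both signs of the Robin parameter. It applies to all perimeter-scaled parameters in $[-2\pi,2\pi]$ for which the second mode of the disk is angular, a range larger than that of the original theorem.
\end{abstract}

\maketitle

\section{\bf Introduction}

How much must one know about the second mode of a spherical cap in order to prove that the cap has the highest second tone? Langford and Laugesen \cite{LL} showed, for a large range of parameters, that a disk of constant curvature $K$ maximizes the second Robin eigenvalue among simply connected membranes of the same area and curvature at most $K$. Their proof follows the rise and fall of the radial part of the disk's eigenfunction, and divides into cases accordingly. We show that a bound on its logarithmic derivative is enough, and that the proof then reduces to a single computation.

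\subsection*{The main theorem}
As in \cite{LL}, a \emph{Jordan--Lipschitz surface} $\Omega_\omega$ consists of a bounded planar domain $\Omega$, enclosed by a Lipschitz Jordan curve, together with a metric $\omega\,|dz|^2$, where $\omega\in C^2(\Omega)\cap C(\overline\Omega)$ and $\omega>0$ on $\overline\Omega$. Denote its area and perimeter by
\[
S=\int_\Omega\omega\,dA,\qquad L_\omega=\int_{\partial\Omega}\sqrt\omega\,ds .
\]
Curvature at most $K$ means that $-\Delta\log\omega\le 2K\omega$. The Robin eigenvalues $\lambda_k(\Omega_\omega,\beta/L_\omega)$, $k\ge1$, are the eigenvalues of the quadratic form
\[
Q(u)=\int_\Omega|\nabla u|^2\,dA+\frac{\beta}{L_\omega}\int_{\partial\Omega}|u|^2\sqrt\omega\,ds,\qquad u\in H^1(\Omega),
\]
relative to $\|u\|^2=\int_\Omega|u|^2\omega\,dA$. When $KS<4\pi$, let $D_K$ be a geodesic disk of area $S$ in the complete simply connected surface of constant curvature $K$, and let $L_K$ be its perimeter. The parameter sets $\BS$ and $\FL$ below are recalled in Section~\ref{sec:sets}.

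\begin{theorem}[Langford and Laugesen {\cite[Theorem 1.1]{LL}}]\label{th:LL}
Let $\Omega_\omega$ be a Jordan--Lipschitz surface of area $S$ and curvature at most $K\in\R$, with $(KS,\beta)\in\BS\cup\FL$. Then
\[
\lambda_2(\Omega_\omega,\beta/L_\omega)\le\lambda_2(D_K,\beta/L_K).
\]
For $\beta>-2\pi$, the two sides agree precisely when $\Omega_\omega$ and $D_K$ are isometric.
\end{theorem}

We prove a stronger statement. Write $\Lambda$ for the \emph{lowest angular eigenvalue} of $D_K$ with Robin parameter $\beta/L_K$. It is the eigenvalue having an eigenfunction $g\cos\phi$, where $\phi$ is the polar angle and $g$ is radial and positive except at the center.

\begin{theorem}[Lowest angular eigenvalue of the disk is an upper bound]\label{th:strip}
Let $\Omega_\omega$ be a Jordan--Lipschitz surface of area $S$ and curvature at most $K\in\R$. If $KS<4\pi$ and $|\beta|\le2\pi$, then
\[
\lambda_2(\Omega_\omega,\beta/L_\omega)\le\Lambda .
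\]
If $\beta>-2\pi$ and equality holds, then $\Omega_\omega$ is isometric to $D_K$.
\end{theorem}

On $\BS\cup\FL$ these hypotheses hold and $\Lambda=\lambda_2(D_K,\beta/L_K)$, by Proposition~\ref{pr:strip}. Since isometric surfaces have the same perimeter and spectrum, Theorem~\ref{th:LL} follows from Theorem~\ref{th:strip}.

The proof is in Section~\ref{sec:proof}. Besides standard facts about eigenvalues and ordinary differential equations, it relies on the Riemann--Carath\'eodory mapping theorem, Brouwer's theorem and Bol's isoperimetric inequality. No result of \cite{LL} is used in proving either theorem.

\subsection*{Open problems}
By \cite[Proposition 6.1]{LL}, the equality $\Lambda=\lambda_2(D_K,\beta/L_K)$ holds whenever $\beta\ge0$ or $KS\le(2+\sqrt2)\pi$. Theorem~\ref{th:strip} therefore makes the disk the maximizer for $0\le\beta\le2\pi$ on hyperbolic domains and on spherical domains of every area. This answers Problem~2 and the first part of Problem~1 in \cite{LL}. Two questions remain.

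\subsubsection*{Problem 1 --- radial second mode}
For very large caps and certain negative $\beta$, the numerical work in \cite{LL} finds that $\lambda_2(D_K,\beta/L_K)<\Lambda$. Langford and Laugesen ask whether the cap is still the maximizer there. Theorem~\ref{th:strip} does not decide the matter.

\subsubsection*{Problem 2 --- larger parameters}
How far beyond $\beta=2\pi$ does the disk remain maximal? Our argument stops there because the factor $4\pi^2-b^2$ in \eqref{eq:identity} changes sign.

\subsection*{Prior work transplanting the eigenfunction}
Conformal transplantation and the center of mass argument are due to Szeg\H{o} \cite{S54}, who treated $K=\beta=0$. The Neumann result was extended to $KS\le2\pi$ by Bandle \cite{B72,B80}, and to $KS\le(16/17)4\pi$ by Langford and Laugesen \cite{LL23}. Freitas and Laugesen \cite{FL20} handled planar domains with $|\beta|\le2\pi$.

The proof in \cite{LL} belongs to this line of work. It establishes the sign of the numerator in the Rayleigh quotient and treats a vanishing numerator separately. It then compares denominators, using a lemma on differences of areas for $\BS$ and a lemma on ratios of areas for $\FL$. None of those steps is needed here.

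\subsection*{Prior work using level curves of the Green function}
The closest antecedent of our method is the paper of Provenzano and Savo \cite{PS}, who proved the Neumann inequality for smooth surfaces of every admissible area. From them we take the area coordinate, the form of Lemma~\ref{le:growth}, and the idea of letting the radial profile of the trial function depend on the pole. Their profile is the ground state of an auxiliary Sturm--Liouville problem. They must therefore prove that its eigenvalue is monotonic in the coefficient, and follow the ground state as the pole moves. For developments of their approach see \cite{MPS,LLZ,HLWZ}, the last of which treats Lipschitz surfaces and describes related work of Chen and Yang.

Wang and Wang \cite{WW} bound the third Robin eigenvalue by a Green function method with two poles. Our function $b$ is the negative of their ``model Riccati function'', and its graphs appear already as the contours in \cite[Figure 2]{LL}. Using a Riccati equation to control a quadratic form is classical. Carrying a logarithmic derivative over to level sets of equal area is the idea behind the lower bound of Bossel \cite{B88} and Daners \cite{D06} for the first Robin eigenvalue.

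We claim no novelty for these ingredients. The contribution of this note is to combine them in the explicit trial function \eqref{eq:trial} and the identity \eqref{eq:identity}, which make both the area comparison lemmas and the auxiliary eigenvalue problem unnecessary.

\section{\bf The constant curvature disk in the area coordinate}\label{sec:disk}

Assume $KS<4\pi$. Label each concentric circle in $D_K$ by the area $a\in(0,S]$ that it encloses. The square of its length is
\[
I(a)=a(4\pi-Ka)>0 .
\]
The geodesic radius $\theta$ satisfies $da=\sqrt I\,d\theta$, and so the metric is
\begin{equation}\label{eq:metric}
\frac{da^2}{I(a)}+\frac{I(a)}{4\pi^2}\,d\phi^2 .
\end{equation}
Hence $g(a)\cos\phi$ is an eigenfunction with eigenvalue $\Lambda$ and Robin parameter $\beta/L_K$ when
\begin{equation}\label{eq:ode}
-(Ig')'+\frac{4\pi^2}{I}\,g=\Lambda g,\qquad I(S)g'(S)=-\beta g(S).
\end{equation}
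As usual, the lowest eigenvalue of this problem is the only one whose eigenfunction can be taken positive on $(0,S]$. Fix that positive $g$, and define
\[
b(a)=-I(a)\,\frac{g'(a)}{g(a)} .
\]
Thus $b(a)$ is the perimeter-scaled Robin parameter that the eigenfunction satisfies on the subdisk of area $a$.

The point $a=0$ is a regular singular point of \eqref{eq:ode}, with exponents $\pm1/2$. Being bounded, $g$ equals $\sqrt a$ times an analytic function that does not vanish at $0$. Therefore $b$ is smooth on $[0,S]$, and \eqref{eq:ode} becomes
\begin{equation}\label{eq:riccati}
b'=\Lambda-\frac{4\pi^2-b^2}{I},\qquad b(0)=-2\pi,\qquad b(S)=\beta .
\end{equation}
Multiplying the equation in \eqref{eq:ode} by $2Ig'$ shows also that
\begin{equation}\label{eq:P}
P:=4\pi^2g^2-(Ig')^2=(4\pi^2-b^2)g^2\qquad\text{satisfies}\qquad P'=2\Lambda Igg',\quad P(0)=0 .
\end{equation}

\begin{lemma}[Bound on the logarithmic derivative]\label{le:b}
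If $|\beta|\le2\pi$ then $|b|\le2\pi$ on $[0,S]$. The inequality is strict on $(0,S)$ if also $\beta>-2\pi$.
\end{lemma}

\begin{proof}
If $\Lambda=0$ then $P\equiv0$, so that $b\equiv-2\pi$ and $\beta=-2\pi$. If $\Lambda\ne0$, then at an interior critical point of $P$ one has $g'=0$ and hence $P=4\pi^2g^2>0$. Thus $P$ has no nonpositive interior minimum. Since $P(0)=0$ and $P(S)\ge0$, it follows that $P>0$ on $(0,S)$.
\end{proof}

\section{\bf The sets $\BS$ and $\FL$}\label{sec:sets}

Both sets consist of pairs $(KS,\beta)$ with $KS<4\pi$ for which $\lambda_2(D_K,\beta/L_K)$ has an eigenfunction of the form $g(a)\cos\phi$. The further requirements are as follows.

\subsection*{The Bandle--Szeg\H{o} set $\BS$}
Here $-2\pi\le\beta\le0$, and $g>0$ and $g'>0$ on $(0,S)$, apart from one possible zero of $g'$.

\subsection*{The front-loaded set $\FL$}
Here $K\ge0$, $\beta\ge-2\pi$ and $g>0$ on $(0,S]$. Further, there are numbers $0<a_{\max}<a_{\min}\le S$ such that $g'<0$ on $(a_{\max},a_{\min})$, $g'>0$ on $(0,a_{\max})\cup(a_{\min},S)$, and
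\begin{equation}\label{eq:front}
\int_0^{a_{\min}}a\,g(a)g'(a)\,da\ge0 .
\end{equation}

These conditions are unchanged by rescaling the metric. In \cite[Section 3]{LL} they are written for $K=1,0,-1$ in the variable $\theta$. The integral there has weight $\sin^2(\theta/2)$ for $K=1$ and $(\theta/2)^2$ for $K=0$, which in each case equals $a/4\pi$.

\begin{proposition}[Both sets lie in a strip]\label{pr:strip}
If $(KS,\beta)\in\BS\cup\FL$, then $KS<4\pi$, $|\beta|\le2\pi$ and $\lambda_2(D_K,\beta/L_K)=\Lambda$.
\end{proposition}

The short verification is in Section~\ref{sec:stripproof}.

\section{\bf The curvature bound forces area growth}\label{sec:growth}

Bol's isoperimetric inequality (\cite{Bol}, or see \cite[Chapter I]{B80}, \cite[\S2.2]{BZ}) states that if $\rho$ is positive and $C^2$ near a closed planar disk $\overline D$, with $-\Delta\log\rho\le2K\rho$, then
\[
\Big(\int_{\partial D}\sqrt\rho\,ds\Big)^{2}\ge m(4\pi-Km),\qquad\text{where }m=\int_D\rho\,dA .
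\]

\begin{lemma}[Area growth]\label{le:growth}
Suppose $\Omega_\omega$ has curvature at most $K$ and $KS<4\pi$. Let $\Phi$ map $\Omega$ conformally onto the unit disk $\D$, and put $B(r)=\int_{\{|\Phi|<r\}}\omega\,dA$. Then
\[
\frac{B'(r)}{I(B(r))}\ge\frac1{2\pi r},\qquad 0<r<1 .
\]
If equality holds for all $r$, then $\Omega_\omega$ is isometric to $D_K$.
\end{lemma}

\begin{proof}
Let $F=\Phi^{-1}$ and $\rho=(\omega\circ F)|F'|^2$. Then $B(r)=\int_{|z|<r}\rho\,dA$, and $-\Delta\log\rho\le2K\rho$ because $\log|F'|$ is harmonic. The inequalities of Bol and Cauchy--Schwarz give
\[
I(B(r))\le\Big(\int_{|z|=r}\sqrt\rho\,ds\Big)^2\le2\pi r\int_{|z|=r}\rho\,ds=2\pi rB'(r).
\]
Equality for all $r$ forces $\rho$ to be radial, with $B'=2\pi r\rho$ and $I(B)=4\pi^2r^2\rho$. The substitution $a=B(r)$ then turns the metric \eqref{eq:metric} of $D_K$ into $\rho\,(dr^2+r^2d\phi^2)$, which is the pullback of $\omega\,|dz|^2$ under $F$.
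\end{proof}

\section{\bf Proof of Theorem~\ref{th:strip} --- lowest angular eigenvalue is an upper bound}\label{sec:proof}

\subsection*{An explicit trial function}
Fix a conformal map $\Phi$ of $\Omega$ onto $\D$. For $p\in\overline\D$ and $0<r\le1$, let
\[
\Phi_p=\frac{\Phi+p}{1+\overline p\,\Phi},\qquad B_p(r)=\int_{\{|\Phi_p|<r\}}\omega\,dA ,
\]
and define the complex-valued trial function
\begin{equation}\label{eq:trial}
u_p=\Phi_p\,e^{\eta_p(|\Phi_p|)},\qquad\text{where}\quad\eta_p(r)=\int_r^1\frac{2\pi+b(B_p(s))}{2\pi s}\,ds .
\end{equation}
By Lemma~\ref{le:b}, the integrand lies between $0$ and $2/s$. When $|p|=1$ we have $\Phi_p\equiv p$, and so $u_p\equiv p$.

When $|p|<1$, the map $\Phi_p$ is conformal onto $\D$. Since $2\pi+b(a)=O(a)$ and $B_p(s)=O(s^2)$, the function $\eta_p$ is Lipschitz on $[0,1]$. Thus $|\nabla u_p|$ is bounded by a multiple of $|\Phi_p'|\in L^2(\Omega)$, and so $u_p\in H^1(\Omega)$. By Carath\'eodory's theorem, $u_p$ extends continuously to $\overline\Omega$ with $|u_p|=1$ on $\partial\Omega$. Further, Lemma~\ref{le:growth} and the substitution $a=B_p(s)$ give a bound independent of $p$:
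\begin{equation}\label{eq:bound}
0\le\eta_p\le\int_0^S\frac{2\pi+b(a)}{I(a)}\,da<\infty .
\end{equation}

\subsection*{Choosing the center}
Let $v\ge0$ be a first Robin eigenfunction of $\Omega_\omega$, and put
\[
V(p)=\int_\Omega u_p\,v\,\omega\,dA,\qquad p\in\overline\D .
\]
To see that $V$ is continuous, let $q\to p$ in $\overline\D$. Then $\Phi_q\to\Phi_p$ pointwise. For $0<s<1$ the set $\{|\Phi_p|=s\}$ has measure zero, and so $B_q(s)\to B_p(s)$. By dominated convergence, $\eta_q\to\eta_p$ uniformly on compact subsets of $(0,1]$, and hence $u_q\to u_p$ wherever $\Phi_p\neq0$. These functions are uniformly bounded by \eqref{eq:bound}, so $V(q)\to V(p)$.

On the unit circle $V(p)=cp$, where $c=\int_\Omega v\omega\,dA>0$. By Brouwer's theorem $V/|V|$ cannot retract $\overline\D$ onto its boundary, and so $V(p)=0$ for some $p\in\D$. Fix this $p$ and write $u,\eta,B$ for $u_p,\eta_p,B_p$. The real and imaginary parts of $u$ are orthogonal to $v$. Applying the variational principle to each and adding, we obtain
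\begin{equation}\label{eq:var}
\lambda_2(\Omega_\omega,\beta/L_\omega)\,\|u\|^2\le Q(u).
\end{equation}

\subsection*{Evaluating the quadratic form}
In the coordinate $\Phi_p=re^{i\phi}$ we have $u=h(r)e^{i\phi}$, where $h(r)=re^{\eta(r)}$ satisfies
\[
2\pi r\,h'=-b(B)\,h,\qquad h(0)=0,\qquad h(1)=1 .
\]
This equation is the point of the construction: on each level curve, $h$ has the scaled logarithmic derivative that $g$ has on the circle enclosing the same area.

By conformal invariance of the Dirichlet integral,
\[
\int_\Omega|\nabla u|^2\,dA=2\pi\int_0^1\Big(h'^2+\frac{h^2}{r^2}\Big)r\,dr=\int_0^1\frac{4\pi^2+b(B)^2}{2\pi r}\,h^2\,dr .
\]
Since $|u|=1$ on $\partial\Omega$ and $b(B(1))=b(S)=\beta$, the boundary term in $Q(u)$ equals
\[
\beta=\int_0^1\big(b(B)h^2\big)'\,dr=\int_0^1\Big(b'(B)B'-\frac{2\,b(B)^2}{2\pi r}\Big)h^2\,dr .
\]
Add these two formulas, substitute for $b'$ from \eqref{eq:riccati}, and use $\|u\|^2=\int_0^1h^2B'\,dr$. The result is the identity
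\begin{equation}\label{eq:identity}
Q(u)=\Lambda\|u\|^2-\int_0^1\big(4\pi^2-b(B)^2\big)\Big(\frac{B'}{I(B)}-\frac1{2\pi r}\Big)h^2\,dr .
\end{equation}
The first factor in the integral is nonnegative by Lemma~\ref{le:b}, and the second by Lemma~\ref{le:growth}. Hence $Q(u)\le\Lambda\|u\|^2$, and \eqref{eq:var} gives $\lambda_2(\Omega_\omega,\beta/L_\omega)\le\Lambda$.

\subsection*{Equality}
Suppose $\beta>-2\pi$ and $\lambda_2(\Omega_\omega,\beta/L_\omega)=\Lambda$. Then the integral in \eqref{eq:identity} vanishes. Its first factor is positive on $(0,1)$ by Lemma~\ref{le:b}, as is $h^2$. The second factor, being continuous, must vanish identically, and so $\Omega_\omega$ is isometric to $D_K$ by Lemma~\ref{le:growth}. \qed

\section{\bf Proof of Proposition~\ref{pr:strip} --- both sets lie in a strip}\label{sec:stripproof}

On either set, the radial part $g$ of the second eigenfunction is positive on $(0,S]$, and so the eigenvalue is $\Lambda$. The conditions $KS<4\pi$ and $\beta\ge-2\pi$ are part of the definitions. It remains to show that $\beta\le2\pi$ at a point of $\FL$ with $\beta>0$.

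At such a point $\Lambda>0$, since the quadratic form is positive. The Robin condition gives $g'(S)<0$, which forces $a_{\min}=S$. Thus $g'$ has the sign of $a_{\max}-a$ on $(0,S)$. Because $K\ge0$, we deduce that
\[
Igg'=(4\pi-Ka)\,agg'\ge(4\pi-Ka_{\max})\,agg' .
\]
Integrating and using \eqref{eq:P} and \eqref{eq:front}, we find
\[
(4\pi^2-\beta^2)\,g(S)^2=2\Lambda\int_0^SIgg'\,da\ge2\Lambda(4\pi-Ka_{\max})\int_0^Sagg'\,da\ge0 .
\]
Hence $\beta\le2\pi$. This proves the proposition, and with it Theorem~\ref{th:LL}. \qed

\begin{thebibliography}{99}

\bibitem{B72} C. Bandle, \emph{Isoperimetric inequality for some eigenvalues of an inhomogeneous, free membrane}, SIAM J. Appl. Math. 22 (1972), 142--147.

\bibitem{B80} C. Bandle, \emph{Isoperimetric Inequalities and Applications}, Pitman, Boston, 1980.

\bibitem{Bol} G. Bol, \emph{Isoperimetrische Ungleichungen f\"ur Bereiche auf Fl\"achen}, Jahresber. Deutsch. Math.-Verein. 51 (1941), 219--257.

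\bibitem{B88} M.-H. Bossel, \emph{Membranes \'elastiquement li\'ees inhomog\`enes ou sur une surface: une nouvelle extension du th\'eor\`eme isop\'erim\'etrique de Rayleigh--Faber--Krahn}, Z. Angew. Math. Phys. 39 (1988), 733--742.

\bibitem{BZ} Yu. D. Burago and V. A. Zalgaller, \emph{Geometric Inequalities}, Springer, Berlin, 1988.

\bibitem{D06} D. Daners, \emph{A Faber--Krahn inequality for Robin problems in any space dimension}, Math. Ann. 335 (2006), 767--785.

\bibitem{FL20} P. Freitas and R. S. Laugesen, \emph{From Steklov to Neumann and beyond, via Robin: the Szeg\H{o} way}, Canad. J. Math. 72 (2020), 1024--1043.

\bibitem{HLWZ} H. Hu, M. Liu, Q. Wu and W. Zou, \emph{Sharp harmonic-mean bounds for Neumann eigenvalues on Riemannian surfaces and counterexamples to geodesic ball optimality on higher-dimensional spheres}, arXiv:2609.35360.

\bibitem{LL23} J. J. Langford and R. S. Laugesen, \emph{Maximizers beyond the hemisphere for the second Neumann eigenvalue}, Math. Ann. 386 (2023), 2255--2281.

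\bibitem{LL} J. J. Langford and R. S. Laugesen, \emph{Maximizing the second Robin eigenvalue of simply connected curved membranes}, arXiv:2305.11090.

\bibitem{LLZ} M. Liu, Z. Long and W. Zou, \emph{A sharp two-disk bound for the second positive Neumann eigenvalue under a curvature upper bound}, arXiv:2609.26609.

\bibitem{MPS} M. Michetti, L. Provenzano and A. Savo, \emph{Isoperimetric inequalities and sharp upper bounds for Aharonov--Bohm eigenvalues on surfaces}, arXiv:2604.11718.

\bibitem{PS} L. Provenzano and A. Savo, \emph{On the isoperimetric inequality for the first positive Neumann eigenvalue on the sphere}, arXiv:2603.04236.

\bibitem{S54} G. Szeg\H{o}, \emph{Inequalities for certain eigenvalues of a membrane of given area}, J. Rational Mech. Anal. 3 (1954), 343--356.

\bibitem{WW} X. Wang and Z. Wang, \emph{On the isoperimetric inequality for the third Robin eigenvalue on surfaces}, arXiv:2610.34134.

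\end{thebibliography}

\end{document}
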